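# A short proof of Hanke's generalized weak Grunwald–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanke proved that, given enough roots of unity, a cyclic extension of global fields can be enlarged to a Galois, abelian or cyclic extension with full local degree at finitely many prescribed places. We prove the whole theorem, in every characteristic, from one short lemma and one construction, each in a multiplicative and an additive form. The proof uses no form of the Grunwald–Wang theorem, no embedding theorem and no Witt vectors.

## 1. Introduction

Let $K/k$ be a cyclic extension of global fields of degree $n$, with Galois group $\langle\sigma\rangle$ and norm $N=N_{K/k}$. Let $m\ge 1$, and let $S$ be a finite set of places of $K$. A *solution* of $(K/k,m,S)$ is a cyclic extension $L/K$ of degree $m$ that is Galois over $k$ and has *full local degree* in $S$. The last condition means that, for every $v\in S$ and every place $w\mid v$ of $L$,

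$$
[L_w:K_v]=\begin{cases} m & \text{if } v \text{ is non-archimedean},\\ \gcd(2,m) & \text{if } v \text{ is real},\\ 1 & \text{if } v \text{ is complex}.\end{cases}
$$

A solution is *abelian* or *cyclic* if $L/k$ is. We write $\mu_m$ for the group of $m$-th roots of unity in an algebraic closure. The characteristic may divide $m$; in characteristic $p$ we have $\mu_{p^r}=\{1\}$.

**Theorem** (Hanke [H2, Main Theorem]). *For every $S$ the following hold.*

1. *If $\mu_m\subset K$, then $(K/k,m,S)$ has a solution.*
2. *If $\mu_m\subset k$, then it has an abelian solution.*
3. *If $\mu_m\subset k$, then it has a cyclic solution if and only if $\mu_m\subset N(K^\times)$.*

*In particular, there is a cyclic solution if $\operatorname{char}k=p$ and $m$ is a power of $p$.*

### Previous work

Versions of parts 1 and 2 and of the last assertion appear in Hanke's thesis [H1]. The full theorem is proved in [H2] by two separate arguments. We use the numbering of the arXiv version.

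- **Parts 1 and 2.** For degrees prime to the characteristic, one adjoins a root of an element of $k$ chosen by weak approximation. The local radicands come from the Vahlen–Capelli irreducibility criterion, an analysis of its exceptional case, and a study of power classes (Proposition 1, Theorem 2, Lemma 1, Corollary 1).
- **Part 3.** One first solves the cyclic embedding problem without local conditions, using the theorems of Albert and of Artin–Schreier–Albert–Witt (Theorems 4 and 5, and the appendix). One then corrects the local degrees by a character supplied by the weak Grunwald–Wang theorem (Proposition 2, credited there to Sonn). Hanke notes that only an elementary case of Grunwald–Wang is needed.

Hanke and Sonn [HS] later determined the degrees in which Galois enlargements with full local degree exist for all $S$, without requiring $L/K$ to be cyclic. Their existence proof invokes both the theorem above and [H2, Proposition 2]. Hanke, Neftin and Sonn [HNS, §2] treat non-cyclic base extensions. For $m$ a power of the characteristic they construct Galois enlargements, not necessarily cyclic over $k$, again using Grunwald–Wang. I know of no proof of the full theorem other than that of [H2].

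### What is new

The contribution of this note is the proof, which makes two changes.

**The local conditions are imposed first.** We show that any element of $K^\times$ can be multiplied by an element of $k^\times$ so that it is not a $p$-th power at any place of $S$. This one adjustment gives both the global degree and the local degrees. There is then no embedding problem to solve beforehand and nothing to correct afterwards. The three parts of the theorem come from the same equation.

**The local input is a direct argument with two elements.** If the adjustment were impossible at some place, a $p$-th root of a uniformizer times a root of unity would lie in the local base field. Its valuation rules this out. The same argument works additively in characteristic $p$.

The other ideas are known. Choosing a radicand in $k$ by approximation is Hanke's. The formulas for extending $\sigma$ and the computation in §2.5 go back to Albert [A1, A2] and Witt [W]. The freedom to change a radicand by an element of the base field is classical, and is the explicit form of the character twist in [H2].

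### Tools

Besides basic Galois theory and valuation theory, we use only the following textbook facts; see [L, Ch. VI, §6] and [N, Ch. II]. In characteristic $p$, put $\wp(x)=x^p-x$.

**(H) Hilbert 90.** In a cyclic extension with group $\langle\sigma\rangle$, an element of norm $1$ has the form $\sigma(b)/b$, and an element of trace $0$ has the form $\sigma(b)-b$.

**(K) Kummer equations.** Let $E$ be a field, let $m>1$ be a power of a prime $p\ne\operatorname{char}E$, and suppose $\mu_m\subset E$. If $y^m\in E^\times\setminus E^{\times p}$, then $E(y)/E$ is cyclic of degree $m$. (Indeed, $g\mapsto g(y)/y$ embeds the Galois group in $\mu_m$. If the image were proper, $y^{m/p}$ would lie in $E$.)

**(AS) Artin–Schreier equations.** If $\operatorname{char}E=p$ and $\wp(y)\in E\setminus\wp(E)$, then $E(y)/E$ is cyclic of degree $p$.

**(LF) Local fields.** A non-archimedean local field $E$ contains only finitely many roots of unity. By Hensel's lemma, $E^{\times p}$ is open in $E^\times$ if $p\neq\operatorname{char}E$, and $\wp(E)$ is open in $E$ if $p=\operatorname{char}E$. The subgroup $E^{\times p}$ is also open when $E=\mathbb R$.

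**(WA) Weak approximation.** The field $k$ is dense in the product of its completions at finitely many distinct places.

## 2. The proof

For a place $v$ of $K$, let $k_v$ be the closure of $k$ in $K_v$. The extension $K_v/k_v$ is cyclic, since its group is a subgroup of $\langle\sigma\rangle$.

### 2.1. Reductions

Complex places impose no condition, and we may enlarge $S$. Since $K$ and $L$ are Galois over $k$, the condition at $v$ depends only on the place of $k$ below $v$. So we assume:

> $S$ is non-empty, it has no complex place, and its members lie over distinct places of $k$.

Let $L_1,L_2$ be solutions of coprime degrees $m_1,m_2$. Then $L_1L_2$ is Galois over $k$ and cyclic of degree $m_1m_2$ over $K$. The local degrees are coprime and therefore multiply, so $L_1L_2$ is a solution.

If both $L_i$ are abelian solutions, so is $L_1L_2$. The same holds for cyclic solutions. Indeed, the two maps $\operatorname{Gal}(L_1L_2/k)\to\operatorname{Gal}(L_i/k)$ have kernels of coprime orders, so each Sylow subgroup of this abelian group embeds in a cyclic group.

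All hypotheses on $\mu_m$ pass to divisors of $m$, and for $m=1$ we take $L=K$. It therefore suffices to prove the existence statements when $m>1$ is a power of a prime $p$.

### 2.2. The lemma

**Lemma.**

(a) *Let $p\ne\operatorname{char}k$ and $\mu_p\subset K$. For every $b\in K^\times$ there is $a\in k^\times$ such that $ab\notin K_v^{\times p}$ for all $v\in S$.*

(b) *Let $p=\operatorname{char}k$. For every $b\in K$ there is $a\in k$ such that $a+b\notin\wp(K_v)$ for all $v\in S$.*

*Proof.* Open subgroups are closed, so by (LF) the condition at $v$ defines an open set of elements $a\in k_v$. By (WA) it suffices to show that each of these sets is non-empty.

Suppose the set at $v$ is empty. Write $F=k_v$, $E=K_v$ and $\operatorname{Gal}(E/F)=\langle\tau\rangle$. If $v$ is non-archimedean, let $\pi$ be a uniformizer of $F$, and normalize the valuation so that $F^\times$ has value group $\mathbb Z$.

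(a) We have $F^\times b\subset E^{\times p}$, and hence $F^\times\subset E^{\times p}$. As $\mu_p\subset E$, the field $E$ contains every $p$-th root of every element of $F$. If $v$ is real, then $p=2$ and this is absurd.

Otherwise, let $\rho^p=\pi$. By (LF), some root of unity of $p$-power order lies outside $F$; let $\eta$ be one of least order, so that $\eta^p\in F$. Then $\rho,\eta\in E$, and $\tau$ multiplies each of them by an element of $\mu_p$. For $\eta$ this element is not $1$, so it generates $\mu_p$. Hence $\tau$ fixes $\rho\eta^j$ for some integer $j$. Thus $\rho\eta^j$ is an element of $F$ of valuation $1/p$, a contradiction.

(b) In the same way $F\subset\wp(E)$, so $E$ contains every $x$ with $\wp(x)\in F$. Let $\wp(\rho)=\pi^{-1}$; then $\rho$ has valuation $-1/p$. On the finite residue field of $F$, the map $\wp$ is not injective and hence not surjective. Let $\wp(\eta)=u$, where $u\in F$ lifts a residue outside the image. Then $\eta$ is integral and $\eta\notin F$.

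Now $\tau$ adds an element of $\mathbb F_p$ to each of $\rho,\eta\in E$, and for $\eta$ this element is not $0$. Hence $\tau$ fixes $\rho+j\eta$ for some integer $j$. This is an element of $F$ of valuation $-1/p$, a contradiction. ∎

### 2.3. The construction for $p\neq\operatorname{char}k$

Assume $\mu_m\subset K$. We start from $b,c\in K^\times$ satisfying

$$\sigma(b)=c^m\,b .$$

For parts 1 and 2, take $b=c=1$. For the "if" direction of part 3, take $c$ such that $N(c)$ generates $\mu_m$. Then $N(c^m)=1$, so $b$ exists by (H).

Choose $a$ by part (a) of the Lemma, and put

$$L=K(y),\qquad y^m=ab .$$

The element $ab$ is not a $p$-th power in $K_v$ for any $v\in S$. Since $S\neq\emptyset$, it is not one in $K$ either. By (K), applied to $K$ and to each $K_v$, the extension $L/K$ is cyclic of degree $m$ and has local degree $m$ throughout $S$. This is the full local degree at a real place too, because there $\mu_m\subset\mathbb R$ forces $m=2$.

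The polynomial $X^m-ab$ is irreducible over $K$, and $(cy)^m=\sigma(ab)$. So $\sigma$ extends to an automorphism $s$ of $L$ with

$$s(y)=cy,\qquad\text{and hence}\qquad s^n(y)=N(c)\,y .$$

The three existence statements follow.

1. The group generated by $s$ and $\operatorname{Gal}(L/K)$ has fixed field $k$. So $L/k$ is Galois, and $L$ is a solution.
2. If $b=1$ and $\mu_m\subset k$, then $L$ is the compositum of the cyclic extensions $K/k$ and $k(y)/k$. So $L/k$ is abelian.
3. If $N(c)$ generates $\mu_m$, then $s^n$ has order $m$. As $s|_K$ has order $n$, the order of $s$ is $nm=[L:k]$. So $L/k$ is cyclic.

### 2.4. The construction for $p=\operatorname{char}k$

We construct a cyclic solution, which serves for all three parts. It suffices to treat $m=p$. For $m=p^r$, repeat the step $r$ times, each time replacing $K$ by $L$ and $S$ by the set of places above it. Degrees and local degrees multiply in the tower.

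As $K/k$ is separable, there is $c\in K$ with $\operatorname{Tr}_{K/k}(c)=1$. Then $\wp(c)$ has trace $\wp(1)=0$, so by (H) there is $b\in K$ with

$$\sigma(b)=\wp(c)+b .$$

Choose $a$ by part (b) of the Lemma, and put

$$L=K(y),\qquad \wp(y)=a+b .$$

By (AS), applied to $K$ and to each $K_v$, the extension $L/K$ has degree $p$ and local degree $p$ throughout $S$. Since $\wp(c+y)=\sigma(a+b)$, the automorphism $\sigma$ extends to an automorphism $s$ of $L$ with

$$s(y)=c+y,\qquad\text{and hence}\qquad s^n(y)=1+y .$$

So $s$ has order $np=[L:k]$, and $L/k$ is cyclic.

### 2.5. Necessity of the norm condition

Now let $m$ be arbitrary, let $\mu_m\subset k$, and let $L$ be a cyclic solution with $\operatorname{Gal}(L/k)=\langle s\rangle$. Then $\operatorname{Gal}(L/K)=\langle s^n\rangle$.

Let $\zeta\in\mu_m$. Since $N_{L/K}(\zeta)=\zeta^m=1$, there is by (H) an element $y\in L^\times$ with $s^n(y)=\zeta y$. Put $c=s(y)/y$. As $\zeta\in k$, we have $s^n(c)=s(\zeta y)/(\zeta y)=c$. So $c\in K$, and

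$$N(c)=\prod_{i=0}^{n-1}\frac{s^{i+1}(y)}{s^i(y)}=\frac{s^n(y)}{y}=\zeta .$$

This completes the proof of the Theorem. ∎

## 3. Two remarks

**Other Galois groups.** The construction in §2.3 needs only $\mu_m\subset K$ and $N(c)\in\mu_m$, so it gives more than the Theorem states. Keep $m$ as in §2.3, let $\xi$ generate $\mu_m$, and write $\sigma(\xi)=\xi^e$. Whenever $\xi^j$ is a norm from $K$, there is for every $S$ a solution with

$$\operatorname{Gal}(L/k)=\langle\, s,t \mid t^m=1,\ sts^{-1}=t^e,\ s^n=t^j\,\rangle .$$

To see this, take $N(c)=\xi^j$, and define $t\in\operatorname{Gal}(L/K)$ by $t(y)=\xi y$. The relations hold on $K$ and on $y$, and they define a group of order at most $nm$. The elements $s,t$ generate $\operatorname{Gal}(L/k)$, which has order $nm$.

**An example.** Let $K/k=\mathbb Q(\sqrt2)/\mathbb Q$ and $m=2$. Let $S$ consist of the two real places and the two places above $7$. The element $c=1-\sqrt2$ has norm $-1$, and $b=2+\sqrt2$ satisfies $\sigma(b)=c^2b$. For $a=-7$, the product $ab$ is negative at both real places and is a uniformizer at both places above $7$. So $\mathbb Q\bigl(\sqrt{-7(2+\sqrt2)}\,\bigr)$ is a cyclic solution.

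## References

[A1] A. A. Albert, *Cyclic fields of degree $p^n$ over $F$ of characteristic $p$*, Bull. Amer. Math. Soc. 40 (1934), 625–631.

[A2] A. A. Albert, *On cyclic fields*, Trans. Amer. Math. Soc. 37 (1935), 454–462.

[H1] T. Hanke, *A Direct Approach to Noncrossed Product Division Algebras*, dissertation, Universität Potsdam, 2001; arXiv:1109.1580.

[H2] T. Hanke, *On absolute Galois splitting fields of central simple algebras*, J. Number Theory, doi:10.1016/j.jnt.2006.12.011; arXiv:math/0702693.

[HNS] T. Hanke, D. Neftin and J. Sonn, *Noncrossed product bounds over Henselian fields*, arXiv:1209.0238.

[HS] T. Hanke and J. Sonn, *Noncrossed products in Witt's Theorem*, arXiv:0905.2668.

[L] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[N] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[W] E. Witt, *Konstruktion von galoisschen Körpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$*, J. Reine Angew. Math. 174 (1936), 237–245.
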